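# Discontinuous depinning of a ferromagnetic domain wall caused by the dipole-dipole interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a driven domain wall in the two-dimensional random-field Ising model with dipolar coupling $V$ and Metropolis dynamics. For weak bounded disorder of width $\Delta$, we prove that an arbitrarily small $V$ changes the nature of the depinning transition. At $V=0$ the velocity vanishes continuously, with exponent one. At $V>0$ it jumps at the exact field $2J-\Delta-2\zeta(3)V$, by an amount of order $V/\Delta$ up to a logarithm. A wall carrying a vanishing density of steps depins at a second, lower field, which we also find exactly. A low temperature displaces the jump without rounding it, and the creep at lower fields obeys Arrhenius bounds. The proof counts corners of the wall and does not use the no-passing rule, which the dipolar coupling violates.

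***Introduction –*** The field that frees a domain wall from defects, and the speed the wall then reaches, limit the performance of wall-based memories [1]. The usual theory treats the wall as an elastic line in a random medium. It predicts a single threshold $H_c$, a continuous onset $v\sim(H-H_c)^\beta$ [2], and activated creep at small fields [3]. Near the threshold, thermal effects are commonly described by

$$v=T^{1/\delta}\,\Psi\big[(H/H_c-1)T^{-1/\beta\delta}\big]. \tag{1}$$

This form fits simulations of the random-field Ising model [4], although logarithmic corrections to it have been found for elastic lines [5].

Xi, Luo, Vinokur and Hu [6] added the dipolar interaction to the Ising model and argued that it changes the universality class. Their evidence was Monte Carlo data at $\Delta=1.5J$. They fitted $\log v\sim-[(H_c-H)/T]^{5/3}$ at $V=0.1J$, and $\log v\sim-(H_c-H)^{5/3}/T$ at $V=0$. Dipolar effects on walls in in-plane films have also been simulated [7]. Exact results are hard to obtain, because reversed spins oppose further reversal and so break the no-passing rule [8]. The rigorous criteria for ballistic motion that we know of [9,10] rest on such a comparison principle.

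Here we prove that the dipolar interaction changes the transition throughout an open set of couplings, which contains $V=0.1J$ and reaches down to $V\to0$. We allow overhangs, backward flips and the full $1/r^3$ tail. Our two theorems concern $\Delta<J$, the regime of faceted growth identified at $V=0$ by Ji and Robbins [11]. They do not cover $\Delta=1.5J$, for which we prove only a weaker statement (Proposition 3).

***Model and method –*** We set $J=1$ and use the Hamiltonian of Ref. [6],

$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j+V\sum_{i<j}\frac{S_iS_j}{r_{ij}^3}-\sum_i(h_i+H)S_i ,\qquad V\ge0 .$$

The $h_i$ are independent and uniform on $[-\Delta,\Delta]$. The sample has $L$ columns and rows $1,\dots,L$. It is periodic horizontally, and the dipolar sum includes periodic images. Rows $\le0$ are frozen plus and rows $>L$ are frozen minus, so the wall moves upward.

If spin $i$ has $n_i$ plus neighbours, flipping it costs $2S_if_i$, where

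$$f_i=H+h_i+2n_i-4-V\sum_j S_j/r_{ij}^3 .$$

The sum omits $i$ and its images. Each site has an *up* clock and a *down* clock. Both are Poisson of rate one, and each ring carries a uniform mark in $[0,1]$. An up-ring makes the spin plus if its mark is at most $e^{2f_i/T}$. A down-ring makes it minus if its mark is at most $e^{-2f_i/T}$. This is continuous-time Metropolis dynamics, with the obvious limit at $T=0$.

We use two initial states. In the *flat* state the whole sample is minus. In the *terraced* state, row 1 contains plus intervals of length $\ell_0=\lfloor L^{1/4}\rfloor$, separated by gaps of length between $\ell_0^2$ and $2\ell_0^2$. As in Ref. [6], the velocity is read from the magnetization $M$:

$$v_L=\frac{M(t_L)-M(0)}{2Lt_L},\qquad t_L=L/10 .$$

Three lattice sums appear:

$$\kappa=\sum_{j\in\mathbb Z^2\setminus0}|j|^{-3}\approx9.034,\qquad a=2\sum_{k\ge1}(1+k^2)^{-3/2}\approx1.025,\qquad b=\kappa-2-2\zeta(3)\approx4.63 .$$

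The two thresholds will be

$$H_c=2-\Delta-2\zeta(3)V,\qquad H_s=H_c-aV. \tag{2}$$

Except in Proposition 3, we assume that

$$g:=\min\Big\{H-\Delta-(\kappa-4)V,\ \ 4-H-\Delta-\kappa V,\ \ \tfrac32\Delta-(H-H_c)-bV\Big\}>0 .$$

This forces $V<1$. It holds on a neighbourhood of $[H_s,H_c]$ whenever

$$3.1V<\Delta<1-4.3V .$$

This range is $0.31<\Delta<0.57$ at $V=0.1$, and it fills all of $0<\Delta<1$ as $V\to0$.

We let $L\to\infty$ with $H,V,\Delta$ fixed and

$$T\log L\to\lambda,\qquad 0\le\lambda<2g/3 .$$

The case $T=0$ is included. The upper limit on $\lambda$ keeps new domains from nucleating in the bulk. "With high probability" (w.h.p.) means with probability tending to one, over both the disorder and the clocks.

*Reduction of the dynamics.* Separating the nearest neighbours in the dipolar sum gives

$$\big|f_i-H-h_i-(1-V)(2n_i-4)\big|\le(\kappa-4)V. \tag{3}$$

In particular,

$$f_i\le H-H_c+h_i-\Delta+bV\qquad\text{if } n_i=1. \tag{4}$$

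Call a site *hard* if $h_i\le-\Delta/2$, which has probability $1/4$. By (3) and (4), $f_i\ge g$ when $n_i\ge2$. Likewise $f_i\le-g$ when $n_i=0$, or when $n_i=1$ and $i$ is hard. The probability of any flip against these fields before $t_L$ is at most $L^2t_Le^{-2g/T}\to0$. We may therefore suppress those flips and assume two rules.

- **R1.** A spin with $n_i\ge2$ turns plus at rate one and cannot turn minus.
- **R2.** A spin with $n_i=0$, or a hard spin with $n_i=1$, cannot turn plus.

When a spin turns plus, choose one of its plus neighbours as its *parent*, avoiding the one below if there is a choice. Let the *core* $A_t$ be the largest set of plus spins in which every spin has at least two neighbours in the set.

**Lemma 1.**

(i) Following parents from a plus spin gives a path of plus spins, called its *chain*. Flip times decrease along the chain, and it ends in the initial plus set.

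(ii) The core contains the initial plus set, never shrinks, and contains the chain of each of its spins. In particular it is connected. A spin that turns plus with $n_i\ge2$ is then in the core, as are its plus neighbours. Hence every hard plus spin is in the core.

(iii) For given $s\ge L^{1/2}$, w.h.p. no chain has more than $9s$ sites outside the initial plus set at any time up to $s$.

*Proof.* (i) Use induction on the flips. Initial plus spins never flip, by R1. Any other parent of a plus spin has two plus neighbours, its child and its own parent, so it cannot turn minus either.

(ii) R1 prevents the core from shrinking. Adding the chain of a core spin to the core preserves the two-neighbour property. So does adding a spin that has just flipped with $n_i\ge2$, together with its plus neighbours and their chains.

(iii) There are at most $2L\,3^m$ self-avoiding paths of $m$ sites leaving the initial plus set. Each has up-rings at increasing times in $[0,s]$ with probability at most $s^m/m!$. For $m=\lfloor9s\rfloor+1$ the product is at most $2L(3e/9)^m\to0$. ∎

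By (iii), the wall stays below row $0.9L+2$ up to time $t_L$.

*Local fields.* Consider a minus spin just ahead of a flat wall. The rows behind and ahead of it cancel in pairs in the dipolar sum, and its own row contributes $2\zeta(3)V$. Thus

$$f_i^{\rm flat}=H-H_c+h_i-\Delta , \tag{5}$$

up to a correction $-2\zeta(3)V/L^3$ from its images. Turning a non-neighbour $j$ from minus to plus lowers $f_i$ by $2V/r_{ij}^3$. All spins at sup-distance greater than an integer $\rho\ge1$ can therefore lower it by at most $2V\sum_{m>\rho}8m^{-2}\le16V/\rho$.

Now let $i$ be a minus spin with a plus neighbour $u$ directly behind it. Suppose that all spins within sup-distance $\rho$ of $i$, in its own row and in the rows ahead, are minus. Minus spins in the rows behind only raise the field. For large $L$ this gives

$$f_i\ge H-H_c+h_i-\Delta-17V/\rho. \tag{6}$$

Suppose in addition that the $2\rho$ spins on one side of $u$, in the row of $u$, are minus. They add $2V\sum_{k=1}^{2\rho}(1+k^2)^{-3/2}\ge aV-V/\rho$, so

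$$f_i\ge H-H_s+h_i-\Delta-18V/\rho. \tag{7}$$

Both bounds hold for each of the four lattice directions.

Equation (7) contains the mechanism. The spin above the edge of a step feels an extra field $aV$, so a moving step can start the next layer.

***Zero-temperature depinning –*** Below, $c$ and $C$ denote positive constants.

**Theorem 1.** *Let $T=0$. The following hold w.h.p.*

*(a) The flat wall does not move if $H\le H_c$. The terraced wall never passes row 1 if $H<H_s$.*

*(b) The flat wall with $H>H_c$, and the terraced wall with $H>H_s$, have $v_L\ge c(H,V,\Delta)>0$.*

*(c) If, in either case of (b), $H-H_s\ge V/2$, then*

$$\frac{c\,q}{\log(2+1/q)}\le v_L\le Cq,\qquad q=\frac{H-H_s}{\Delta}, \tag{8}$$

*with absolute constants $c$ and $C$.*

At $V=0$ the two thresholds coincide, and (8) gives a continuous transition with $\beta=1$. For $V>0$, $q$ tends to $aV/\Delta$ as $H\downarrow H_c$. The velocity of the flat wall therefore jumps from zero to a value between $c(V/\Delta)/\log(\Delta/V)$ and $CV/\Delta$. For $H_s<H\le H_c$, a pinned wall and a moving wall exist at the same field. For example, $V=0.1$ and $\Delta=0.45$ give $H_c\approx1.310$ and $H_s\approx1.207$.

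*Proof of (a).* The flat case follows from (5).

For the terraced wall, suppose rows $\ge2$ are still minus. A spin in row 1 with $n_i=1$ has field at most (5), which is negative. So row 1 fills only by growth of its intervals, whose lengths remain at least $\ell_0$.

For a spin in row 2 above an interval, compare with a completely filled row 1. One end of the interval is at distance at least $(\ell_0-1)/2$. The missing plus spins thus add at most $aV+O(V/\ell_0^2)$ to (5). The field is at most $H-H_s+O(V/\ell_0^2)$, which is negative for large $L$. ∎

The other parts follow from two estimates, which also hold at $T>0$. We write $x_+=\max(x,0)$.

**Proposition 1.** *Let the wall be terraced, or flat with $H>H_c-\lambda$. Fix $0<\eta\le\Delta$ and an integer $\rho\ge\max(1,18V/\eta)$. Put*

$$w=e^{-2(H_s-H+2\eta)_+/T},\qquad p=w\eta/\Delta ,$$

*with $w=1$ if the bracket vanishes. If $w\ge L^{-1+\sigma}$ for some $\sigma>0$, then w.h.p.*

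$$v_L\ge c_\rho\,\frac{p}{\log(2+1/p)},$$

*where $c_\rho>0$ depends only on $\rho$.*

**Proposition 2.** *For either initial state and any $\eta\ge0$, which may depend on $L$, w.h.p.*

$$v_L\le\frac{150\,(H-H_c+bV+\eta)_+}{\Delta}+300\,e^{-\eta/T}+O\Big(\frac{\log^2L}{L}\Big).$$

*The middle term is absent at $T=0$.*

*Proof of (b) and (c).* Apply Proposition 1 with $\eta=(H-H_s)/2$, which is less than $\Delta$ because $g>0$. Then $w=1$ and $p=q/2$, which proves (b).

If $H-H_s\ge V/2$, we may take $\rho=72$, so the constant is absolute. In that case we also have $H-H_c+bV\le9(H-H_s)$. Proposition 2 with $\eta=\sqrt T$ then gives the upper bound in (8). ∎

Proposition 2 is proved in the next section, and Proposition 1 in the section after it.

***Finite-temperature depinning –*** Heat can create the first steps. Once they exist, they no longer need it.

**Theorem 2.** *Start from the flat wall and let $T\log L\to\lambda\in(0,2g/3)$. The following hold w.h.p.*

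*(a) If $H<H_c-\lambda$, then $v_L=0$.*

*(b) If $H>\max(H_c-\lambda,H_s)$, then $v_L\ge c(H,V,\Delta)>0$. If also $H-H_s\ge V/2$, then (8) holds.*

*(c) If $H\le H_s$ and $\lambda>\max\{H_c-H,\ 2(H_s-H)\}$, then*

$$(H_c-bV-H)_+-o(1)\ \le\ -T\log v_L\ \le\ 2(H_s-H)+o(1). \tag{9}$$

For $\lambda<aV$, the transition thus remains a jump and lies exactly at $H_c-\lambda$. At $H=H_c$ the velocity stays bounded away from zero as $T\to0$, so (1) fails for every $V>0$ in our range. At $V=0$ and $H=H_c$, by contrast, Proposition 2 with $\eta=\sqrt T$ gives $v_L\to0$.

By (9), the creep barrier lies between two piecewise linear functions of the field. Neither law with exponent $5/3$ holds in this regime.

*Proof.* (a) By (5), the probability of a first flip before $t_L$ is at most $Lt_Le^{-2(H_c-H)/T}\to0$.

(b) The proof of Theorem 1(b,c) applies unchanged.

(c) For small fixed $\eta$, the condition on $w$ in Proposition 1 holds. This gives $-T\log v_L\le2(H_s-H)+4\eta+o(1)$, and $\eta$ is arbitrary.

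If $H<H_c-bV$, apply Proposition 2 with $\eta=H_c-bV-H$. Its last term is negligible because $\eta<\lambda$. Otherwise the left inequality follows from $v_L\le10$. ∎

*Proof of Proposition 2.* Write $t=t_L$ and $m=\lfloor9t\rfloor$. Put $r=e^{-2\eta/T}$, with $r=0$ at $T=0$. Call a site *weak* if the right side of (4) exceeds $-\eta$. This has probability

$$p'\le(H-H_c+bV+\eta)_+/(2\Delta).$$

A site that is not weak can turn plus with $n_i=1$ only at an up-ring with mark at most $r$.

Let $y=\lceil300(p'+\sqrt r)t+\log^2L\rceil$. It suffices to show that w.h.p. there is no plus spin in row $y+1$ at time $t$, for then $v_L\le y/t$. By Lemma 1(iii), we may assume that $y\le m$ and that chains have at most $m$ sites.

Suppose such a spin exists. Follow its chain from the initial plus set, and take the first site in each of the rows $2,\dots,y+1$. Each of these $y$ sites has its parent below it, so it flipped with $n_i=1$. Their flip times increase, and their successive horizontal displacements total at most $m$.

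The number of such sequences of sites is at most

$$L\,2^y\binom{m+y}{y}\le L(98t/y)^y .$$

Summing over which $j$ sites are not weak, a given sequence occurs with probability at most

$$\sum_j\binom yj p'^{\,y-j}\frac{(rt)^j}{j!}\le(p'+\sqrt r)^y\,e^{\sqrt r\,t}.$$

The product of the two bounds is at most $L\,3^{-y}e^{y/300}\to0$. ∎

Next we show that the motion gets started.

**Lemma 2.** *If the wall is terraced, or flat with $H>H_c-\lambda$, there is a time $t_0$ with $1\le t_0=o(L)$ at which w.h.p. all of row 1 is in the core.*

*Proof.* A minus spin in row 1 beside a core spin of that row joins the core at rate one. By the large-deviation bound for sums of exponential times, all gaps of length at most $s$ close w.h.p. within time $2s$, provided $s\ge L^{1/2}$. This settles the terraced case.

For the flat wall, fix $0<\eta_0\le\Delta$ with $H_c-H+2\eta_0<\lambda$. Fix an integer $\rho_0\ge\max(1,17V/\eta_0)$. For some $\sigma_0\in(0,1/4)$ and all large $L$,

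$$w_0:=e^{-2(H_c-H+2\eta_0)_+/T}\ge L^{-2+4\sigma_0}.$$

Put $s=L^{1-\sigma_0}$. Call a site $u$ in row 1 a *source* if $h_u>\Delta-\eta_0$ and all other sample sites within sup-distance $\rho_0$ of $u$ are hard. With high probability, every window of $\lfloor s\rfloor$ columns contains $cs$ disjoint source boxes.

While such a box contains no core spin, all its spins other than $u$ are minus. By (6), $f_u>H-H_c-2\eta_0$. A core spin therefore appears in the box by the end of any unit time interval in which:

- $u$ has an up-ring with mark at most $w_0$ in the first half;
- its right neighbour has an up-ring in the second half;
- $u$ has no down-ring.

These events have probability at least $cw_0$ and are independent for different boxes and intervals. Hence a given window has no core spin in the sample at time $s$ with probability at most $e^{-cw_0s^2}\le e^{-cL^{2\sigma_0}}$.

The chain of a core spin lies in the core, has at most $9s$ sites, and meets row 1. So at time $s$ the gaps in row 1 are $O(s)$, and they close in a further time $O(s)$. ∎

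At strong disorder, an elementary comparison limits the super-Arrhenius fit of Ref. [6].

**Proposition 3.** *Let $\Delta>0$ be arbitrary, $V<1$, and $H'=H-(\kappa-4)V>0$. There are $E$ and $L_0$ such that, for all $0<T\le1$ and $L\ge L_0$, the expected fraction of plus spins at time $e^{E/T}$ is at least $1/3$.*

*Proof.* By (3), the process dominates, with the same clocks, a nearest-neighbour ferromagnet of coupling $1-V$ and field $H'$. We run that ferromagnet from the all-minus state in disjoint $\ell\times\ell$ boxes with minus boundary conditions.

For fixed $\ell$, each box is a finite reversible chain whose rates and Gibbs weights are at least $e^{-E_0/T}$. For a suitable $E$, it is within $0.01$ of equilibrium in total variation at time $e^{E/T}$.

Its disorder-averaged free energy $F(H')$ is concave. It differs by at most $4\ell$ from the free-boundary one, which is even in $H'$. The mean equilibrium magnetization is therefore

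$$-F'(H')\ge\frac{F(-H')-F(H')}{2H'}\ge-\frac{4\ell}{H'} .$$

Taking $\ell\ge40/H'$ gives a plus fraction of at least $0.45$. For large $L$ the boxes cover at least $90\%$ of the sample, which proves the claim. ∎

At $\Delta=1.5$ and $V=0.1$ this applies to all $H>0.51$. The velocity read from $M$ thus cannot follow $\exp(-cT^{-5/3})$ as $T\to0$ at such a fixed field, in any large sample. This bound counts bulk nucleation, so it does not isolate the motion of the wall.

***Domain-wall morphology –*** We now prove Proposition 1. The wall advances at its concave corners, and we show that it cannot keep few corners without having just advanced.

Let $K_t$ be the number of sites outside $A_t$ with at least two neighbours in $A_t$. Each such site is minus and joins the core at rate one.

Let $\hat A_t$ be the set of sites within sup-distance $\rho$ of $A_t$. Its boundary consists of closed dual paths. Where four boundary edges meet, we join them so that each path turns around a site of $\hat A_t$. After the corners are rounded, the paths are simple and disjoint. A vertical line crosses them an odd number of times, so one of them winds around the cylinder. Call it $\Gamma_t$. Its length is at least $L$.

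**Lemma 3.** *The contour $\Gamma_t$ has at most $8K_t$ turns.*

*Proof.* Form the cell complex whose vertices are the core sites in rows $\ge0$, with all edges and plaquettes that they span. It is connected and contains the cycle formed by row 0. Its Euler characteristic therefore satisfies $\chi\le0$.

Let $Q_1$, $Q_3$ and $Q_D$ count the plaquettes with exactly one, exactly three, and exactly two diagonally opposite vertices in the complex. Give each plaquette a quarter of each of its vertices and half of each of its edges. This yields Gray's formula [12],

$$4\chi=Q_1+2Q_D-Q_3 .$$

The missing vertex of a $Q_3$ plaquette is counted by $K_t$, and each site belongs to four plaquettes. Hence $Q_1\le Q_3\le4K_t$.

At a convex turn of $\Gamma_t$ there are a site $z\in\hat A_t$ and perpendicular unit vectors $e,e'$ with $z+e,\,z+e'\notin\hat A_t$. The only core site within distance $\rho$ of $z$ is then $o=z-\rho(e+e')$. The sites $o+e$, $o+e'$ and $o+e+e'$ are not in the core. This assigns distinct $Q_1$ plaquettes to distinct convex turns.

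A simple curve winding around a flat cylinder has total turning zero. So it has as many concave turns as convex ones, and the bound follows. ∎

*Test regions.* A test region is a translate and rotation of $U=I\cup D$, where

$$I=\{(x,0):|x|\le\rho\},\qquad D=\{(x,y):|x|\le2\rho,\ 1\le y\le2\rho+1\}.$$

Let $\tau$ be the first time at which $U$ contains a plus spin. Call $U$ *productive* if $\tau=\infty$ or if $D$ meets the core at time $\tau+1$.

**Lemma 4.** *Among $n$ given disjoint test regions in the sample, all initially minus, the number of productive ones stochastically dominates a binomial variable with parameters $n$ and $c_\rho p$.*

*Proof.* Call the sites $(\pm\rho,1)$ the *gates*. All their neighbours lie in $U$. By R2, the gates stay minus up to and including time $\tau$, and their random fields do not affect the dynamics until then.

We may therefore construct the process as follows. Sample all fields except those at the gates. For each region, sample two spare fields $\xi,\xi'$ and a spare set of clocks for its sites.

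At time $\tau$, select the right gate if the first plus spin is $(\rho,0)$, and the left gate otherwise. Give the field $\xi$ to the selected gate and $\xi'$ to the other. From then on use the spare clocks in $U$, mirrored if the right gate was selected. Since the clocks are memoryless, the law of the trajectory is unchanged.

Call $U$ *lucky* if three conditions hold.

1. All its sites other than the gates are hard.
2. $\xi>\Delta-\eta$.
3. In their first unit of time the spare clocks ring exactly twice: an up-ring at $(-\rho,1)$ with mark at most $w$, followed by an up-ring at $(-\rho-1,1)$.

These events are independent for disjoint regions. Each has probability

$$4^{-(|U|-2)}\cdot\frac{\eta}{2\Delta}\cdot\frac w2\,e^{-2|U|}=c_\rho p .$$

It remains to show that a lucky region with $\tau<\infty$ is productive. Its first plus spin $u$ is hard, so it flips with two plus neighbours and joins the core. If $u\in D$, we are done.

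Otherwise $u$ is a site of $I$ with two neighbours outside $U$, so it is an endpoint of $I$. By symmetry take $u=(-\rho,0)$. Then $(-\rho-1,0)$ is plus and, by Lemma 1(ii), in the core.

The rest of $U$ is minus, so (7) applies to the gate $(-\rho,1)$. Its field exceeds $H-H_s-2\eta$, whatever the spins outside $U$ do. The first ring therefore flips the gate. At the second ring, $(-\rho-1,1)\in D$ has two plus neighbours and joins the core. ∎

*Straight pieces of the contour.* Take $2\rho+1$ consecutive collinear edges of a contour. Choose coordinates in which the outward normal points up and the inner site of the middle edge is $(0,\rho)$. Attach to this edge the test region written above.

If the contour is $\Gamma_t$, the outer sites $(x,\rho+1)$ with $|x|\le\rho$ are not in $\hat A_t$, while $(0,\rho)$ is. It follows that

$$D\cap A_t=\emptyset,\qquad I\cap A_t\neq\emptyset. \tag{10}$$

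For $t_0\le t\le t_L$ these regions lie inside the sample, by Lemmas 1(iii) and 2.

*Peierls estimate.* Let $\theta\le1/(8\rho)$. Consider any fixed oriented contour of length $m\ge L$ that has at most $\theta m$ turns and whose test regions lie in the sample. At least $m-2\rho\theta m\ge3m/4$ of its edges carry a test region.

Discard the $o(L)$ regions that meet an initial terrace. Each remaining region overlaps $O(\rho^2)$ others, so we can fix a disjoint subfamily of size proportional to $m$. By Lemma 4 and the Chernoff bound, there is $c_1=c_1(\rho)>0$ such that

$$\mathbb P\big(\text{fewer than } c_1pm/2\text{ of these regions are productive}\big)\le e^{-c_1pm/8}.$$

The number of such contours is at most

$$CL^2\sum_{j\le\theta m}\binom mj2^j\le CL^2(2e/\theta)^{\theta m}.$$

Choose

$$\theta=c_2\,p/\log(2+1/p),$$

with $c_2=c_2(\rho)$ so small that $\theta\le1/(8\rho)$ and $\theta\log(2e/\theta)\le c_1p/16$. The total failure probability is at most $CL^2\sum_{m\ge L}e^{-c_1pm/16}$. It tends to zero because $pL\ge cL^\sigma$.

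Thus w.h.p. every such contour has at least $c_1pL/2$ disjoint productive regions. This single event covers all times.

*Proof of Proposition 1.* Work on this event and let $t_0\le t\le t_L$. Suppose that $K_t<\theta L/8$. By Lemma 3, $\Gamma_t$ has fewer than $\theta L$ turns, so it has at least $c_1pL/2$ disjoint productive regions.

For each of them, (10) gives $\tau\le t$ and $\tau+1>t$. The region therefore had no plus spin at time $t-1$ and has a core spin at time $t$. Hence $|A_t\setminus A_{t-1}|\ge c_1pL/2$.

Whether or not $K_t<\theta L/8$, we obtain, with $c_3=c_3(\rho)>0$,

$$K_t+|A_t\setminus A_{t-1}|\ge c_3\theta L\qquad(t_0\le t\le t_L). \tag{11}$$

Put $G=|A_{t_L}\setminus A_0|$. The time integral of the second term in (11) is at most $G$.

For the first term, let $N_t$ count the flips of sites counted by $K_t$. It has intensity $K_t$, and $N_{t_L}\le G$. The process

$$\exp\Big[-N_t+(1-e^{-1})\int_0^tK_s\,ds\Big]$$

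is a martingale of mean one. By Markov's inequality, w.h.p. $\int_0^{t_L}K_s\,ds\le2G+2L$.

Integrating (11) now gives

$$3G+2L\ge c_3\theta L\,(t_L-t_0).$$

We have $t_0=o(L)$ and $\theta L\to\infty$. All initial plus spins belong to $A_0$, so $M(t_L)-M(0)\ge2G$. Therefore $v_L\ge G/(Lt_L)\ge c_3\theta/4$ for large $L$. ∎

Inequality (11) holds at every time while the wall advances, so the bound does not come from an initial burst.

***Discussions and conclusions –*** Ref. [6] proposed, from a data collapse, that the dipolar interaction changes the depinning of a domain wall. We have proved such a change for the same Hamiltonian at weak disorder, and it is stronger than a change of exponents. The transition becomes discontinuous, its position depends on the initial wall, and the scaling form (1) fails. Both thresholds are given exactly by (2).

This jump differs from the one known for diagonal walls at $V=0$ and $\Delta<J$ [13]. There the steps are present from the start and are all released at $H=\Delta$. Here the wall must produce its own steps, and without the dipolar coupling there is no jump.

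The extra field above a passing step resembles the stress overshoots of Schwarz and Fisher [14], who asked whether an arbitrarily small overshoot can make depinning first order. Maimon and Schwarz [15] described a one-way hysteresis in such models, in which the moving branch extends below the static threshold. In those models the overshoot is added to the dynamics by hand. Here it follows from the Hamiltonian and Metropolis dynamics.

Three questions remain open. The bounds in (8) differ by a logarithm, and our constants are far from optimal. We have not determined how the thermally started moving branch ends between $H_c-bV$ and $H_s$. Finally, for $\Delta>J$ the steps themselves can be pinned near threshold, so rule R1 fails and the critical exponents reported in Ref. [6] remain beyond this method.
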